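\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dynamically defined Denjoy minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $C^1$ diffeomorphism of the circle may have a Cantor set as its minimal set. We ask whether this Cantor set can also be generated by an iterated function system, or more generally by an expanding Markov map. The answer was known to be no for maps that are affine or nearly so. We prove that it is no for every $C^2$ map, and for every $C^{1+\alpha}$ map with $\alpha$ greater than the dimension of the set. When $\alpha$ equals the dimension, the rotation numbers that occur are exactly those with an eventually periodic continued fraction. Only countably many occur for smaller $\alpha$, while for $C^1$ maps every irrational number does.
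\end{abstract}

\maketitle

\section{Introduction}

Let $I_1,\dots,I_N$ be disjoint compact intervals in $(0,1)$, and let $T$ be a map defined near their union, with $|T'|>1$. Suppose that each $T(I_i)$ is the convex hull of a union of some of the $I_j$, and that the resulting transition matrix is irreducible. If
\[
K=\bigcap_{n\ge 0}T^{-n}(I_1\cup\dots\cup I_N)
\]
is a Cantor set, we call it \emph{dynamically defined}, and $C^r$ dynamically defined if $T$ is $C^r$. When every transition is allowed, $K$ is the limit set of an iterated function system (IFS). For $0<\alpha\le1$, a map is $C^{1+\alpha}$ if its derivative is $\alpha$-H\"older, so $C^2$ maps are covered by $\alpha=1$. We regard $K$ as a subset of the circle $\T=\R/\Z$, and call the components of $\T\setminus K$ its \emph{gaps}. All circle homeomorphisms will preserve orientation. One with irrational rotation number has a unique minimal set, which is either $\T$ or a Cantor set. A Cantor set that arises in this way from a $C^1$ diffeomorphism is a \emph{Denjoy set}.

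The problem of deciding which Cantor sets are Denjoy sets goes back to Herman and McDuff. In \cite{McD} it is proved that the ratios of consecutive gap lengths of a Denjoy set accumulate at $1$, which excludes the middle-thirds set. These ratios need not converge to $1$, as was shown recently in \cite{E}; see also \cite{KN}. Kercheval \cite{K} excluded affine Cantor sets and those that are nearly affine in the $C^2$ sense. Bordignon, Iglesias and Portela \cite{BIP} excluded $C^{1+\alpha}$ dynamically defined sets that are close to affine ones. These results leave open the following question: \emph{can a Denjoy set be dynamically defined?} To our knowledge the answer was unknown even for real-analytic $T$.

We show that the answer depends on how the smoothness of $T$ compares with the dimension of $K$. Write $\|\cdot\|$ for the distance to the nearest integer.

\begin{theorem}\label{main}
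Let $K$ be a $C^{1+\alpha}$ dynamically defined Cantor set of Hausdorff dimension $s$. Suppose that $K$ is invariant under a $C^1$ diffeomorphism $f$ of $\T$ with irrational rotation number $\theta$. Then the following hold.
\begin{enumerate}[\upshape(a)]
\item $\alpha\le s$. In particular, no $C^2$ dynamically defined Cantor set is a Denjoy set.
\item If $\alpha=s$, then $\theta$ is a quadratic irrational; that is, its continued fraction is eventually periodic.
\item There is $c>0$ such that $\|q\theta\|\ge cq^{-s/\alpha}$ for all $q\ge1$. Moreover, $\theta$ belongs to a countable set that does not depend on $K$, $\alpha$ or $f$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are sharp, and part (c) fails without the H\"older condition.

\begin{theorem}\label{examples}
Let $\theta$ be irrational.
\begin{enumerate}[\upshape(a)]
\item Suppose that $\theta$ is algebraic of degree $d$, and let $0<s<1$. Let $\alpha=s$ if $d=2$, and let $0<\alpha<s/(d-1)$ if $d\ge3$. Then some $C^{1+\alpha}$ dynamically defined Cantor set of dimension $s$ is a Denjoy set with rotation number $\theta$.
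\item For every $\theta$, the limit set of some IFS consisting of two $C^1$ contractions is a Denjoy set with rotation number $\theta$.
\end{enumerate}
\end{theorem}

The two theorems also have a consequence for piecewise linear maps.

\begin{corollary}\label{PL}
Let $\beta>1$ be a unit of a real quadratic field $F$. Let $g$ be a piecewise linear homeomorphism of $\T$ whose break points lie in $F$ and whose pieces have the form $x\mapsto\beta^kx+a$, with $k\in\Z$ and $a\in F$. Then the rotation number of $g$ is rational or quadratic.
\end{corollary}

This applies to every element of the golden-ratio version of Thompson's circle group. It may be compared with the rationality of rotation numbers in Thompson's group itself \cite{GS}, and with the theorem of Boshernitzan and Carroll \cite{BC} on interval exchanges over quadratic fields. Their theorem, like ours, rests on the finiteness of a set of rescaled return maps.

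Our approach follows an idea of Broderick \cite{Br}, who showed under suitable hypotheses that the limit set of a sequence of IFSs is the limit set of a single $C^{1+\alpha}$ IFS only if the sequence is eventually periodic. One magnifies small pieces of the set with bounded distortion, uses the gaps to show that pictures which are close must be equal, and gets periodicity from the pigeonhole principle. Here the continued fraction of $\theta$ takes the place of the sequence. We first apply the idea to $f$ itself, and obtain the following statement.

\begin{theorem}\label{smooth}
Let $K$ be a $C^{1+\alpha}$ dynamically defined Cantor set. Every $C^1$ diffeomorphism of $\T$ that preserves $K$ coincides on $K$ with a $C^{1+\alpha}$ diffeomorphism.
\end{theorem}

For maps that conjugate the expanding dynamics, rigidity of this kind is due to Sullivan \cite{Su} and to Bedford and Fisher \cite{BF}. In Theorem \ref{smooth} no relation with $T$ is assumed. Given this theorem, part (a) of Theorem \ref{main} follows from Norton's bound \cite{No} on the box dimension of the minimal set of a $C^{1+\alpha}$ diffeomorphism, whose short proof we include. The same threshold appears in \cite{PRF} for Cantor exchange systems that are assumed to be fixed by renormalization. Those systems come from hyperbolic attractors on surfaces, and our examples with $d=2$ are close relatives of them.

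\section{Proof of Theorem \ref{smooth}}

In this section and the next, $K$ is $C^{1+\alpha}$ dynamically defined and has dimension $s$. We write $|A|$ for the diameter of a set $A$ and $B(x,r)$ for the interval $(x-r,x+r)$. A \emph{symmetry} is a $C^1$ diffeomorphism $h$ of an open interval $J$ onto its image such that $h(J\cap K)=h(J)\cap K$. The \emph{distortion} of $h$ on $J$ is the least $D\in[0,\infty]$ for which
\[
\left|\log\frac{h'(y)}{h'(z)}\right|\le D\left(\frac{|y-z|}{|J|}\right)^{\alpha}\qquad\text{for all }y,z\in J.
\]

Put $K_i=K\cap I_i$. A \emph{stage-$n$ cylinder} is a nonempty set $C=\bigcap_{j=0}^nT^{-j}K_{i_j}$. We write $E_C=T^n$ for the map that carries it onto $K_{i_n}$. Its \emph{children} are the maximal cylinders properly contained in it. We need the following standard consequences of bounded distortion (see \cite[Chapter 4]{PT} and \cite{PU}).

\begin{lemma}\label{standard}
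We have $0<s<1$, and there is $c_0\in(0,1)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For a cylinder $C$, let $\widehat C$ be the open $c_0|C|$-neighborhood of $\conv C$. Then $\widehat C\cap K=C$, and $E_C$ is a symmetry on $\widehat C$ with distortion at most $1/c_0$.
\item Every cylinder $C$ has at least two children, each of diameter at least $c_0|C|$.
\item Let $J$ be an open interval that meets $K$, with $|J|<c_0$. Then $J$ meets only one $K_i$. If $n$ is least with $|T^nJ|\ge c_0$, then $E_J=T^n$ is a symmetry on $J$ with distortion at most $1/c_0$.
\item There is a probability measure $m$ on $K$ such that $m(B(x,r))\ge c_0r^s$ for all $x\in K$ and $0<r\le1$.
\end{enumerate}
\end{lemma}

By (i) and (ii), there is $\delta\in(0,1)$ such that every ball $B(x,r)$ with $x\in K$ and $r\le1/4$ contains a gap of length at least $\delta r$, and also contains $\widehat A$ for some cylinder $A\ni x$ with $|A|\ge\delta r$. We fix $\vre=\delta/4$.

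The next lemma says that a symmetry cannot move $K$ only slightly. Observations of this type appear in \cite{CP,FN}.

\begin{lemma}\label{gap}
Let $x\in K$ and $r\le1/4$. Let $h$ be a symmetry on $B(x,r)$ with $|h'-1|\le\vre$ and $|h(x)-x|\le\vre r$. Then $h(x)=x$.
\end{lemma}

\begin{proof}
Suppose that $t=|h(x)-x|>0$, and put $r'=2t/\delta\le r/2$. The ball $B(x,r')$ contains a gap $G$ of length at least $2t$. Since $\vre r'=t/2$, every point of this ball is moved by a distance between $t/2$ and $3t/2$. So $h(G)$ is a gap that meets $G$ and differs from it, which is impossible.
\end{proof}

\begin{lemma}\label{finite}
Let $h_k$ be symmetries on an open interval $J$, and suppose that the functions $\log|h_k'|$ are uniformly bounded and equicontinuous. Then a subsequence converges locally in $C^1$ to a symmetry $h$. On each compact subset of $K\cap J$, all but finitely many terms of this subsequence are equal to $h$.

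In particular, a family of symmetries on $J$ whose logarithmic derivatives $\log|h'|$ are uniformly bounded and equicontinuous has only finitely many restrictions to any compact subset of $K\cap J$.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem gives a subsequence converging to a diffeomorphism $h$. The inverses converge as well and $K$ is closed, so $h$ is a symmetry. The symmetries $h^{-1}\circ h_k$ tend to the identity in $C^1$ on a fixed neighborhood of the given compact set. For large $k$, Lemma \ref{gap} therefore applies at every point of that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $f$ be the diffeomorphism and let $x\in K$. For large $k$ put $J_k=B(x,1/k)$ and
\[
h_k=E_{f(J_k)}\circ f\circ E_{J_k}^{-1}.
\]
By Lemma \ref{standard}(iii) we may pass to a subsequence along which $E_{J_k}(x)$ converges to a point $y$ and all the $h_k$ are defined on one open interval $J\ni y$.

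By the chain rule, $\log|h_k'|$ is a sum of three continuous functions. The one that comes from $f$ has oscillation tending to $0$, and the other two have bounded $\alpha$-H\"older constants. The sum is uniformly bounded, because the domain and the image of $h_k$ have lengths between $c_0$ and $1$. Thus Lemma \ref{finite} applies, and the limit $h$ is $C^{1+\alpha}$. Fix a large $k$ in the resulting subsequence. Then $f$ agrees with the $C^{1+\alpha}$ symmetry $E_{f(J_k)}^{-1}\circ h\circ E_{J_k}$ at all points of $K$ near $x$.

By compactness there is $n$ such that, on each stage-$n$ cylinder, $f$ agrees with a $C^{1+\alpha}$ diffeomorphism defined on its convex hull. These hulls are separated by finitely many gaps, across which we interpolate smoothly.
\end{proof}

\section{Proof of Theorem \ref{main}}

The rotation number of $f$ is determined by $f|_K$, so by Theorem \ref{smooth} we may assume that $f$ is $C^{1+\alpha}$. Let $L$ be an $\alpha$-H\"older constant for $\log f'$. The letters $c,c_1,c_2,\dots$ and the constants implied by $O(\cdot)$ depend only on $T$, $f$ and $\alpha$. The positive constant $c$ may change from line to line.

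We use the following classical facts \cite[Chapter I]{dMvS}. The minimal set $M\subset K$ of $f$ is the set of limit points of every forward or backward orbit. There is a unique invariant probability measure $\nu$, which has no atoms and has support $M$. The map $\pi(x)=\nu([0,x])$ semiconjugates $f$ to the rotation by $\theta$.

For $x\in K$ and $q\ge1$, put
\begin{equation}\label{radius}
r_q(x)=c_1\Big(\sum_{j=0}^{q-1}(f^j)'(x)^\alpha\Big)^{-1/\alpha},
\end{equation}
where $c_1<1/(8e)$ satisfies $L(2ec_1)^\alpha\le1$. The first part of the next lemma is the usual estimate of Denjoy and Schwartz. The second part uses the gaps.

\begin{lemma}\label{return}
Let $x\in K$, $r=r_q(x)$ and $1\le j\le q$. Then $f^j$ has distortion at most $1$ on $B(x,r)$. Moreover, every $y\in K\cap B(x,r/2)$ satisfies
\begin{equation}\label{displacement}
\dist(y,f^jy)\ge c_2\,r\max\{1,(f^j)'(y)\}.
\end{equation}
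\end{lemma}

\begin{proof}
If the distortion bound holds for the iterates before $f^j$, then for $y,z\in B(x,r)$ we have
\[
\left|\log\frac{(f^j)'(y)}{(f^j)'(z)}\right|\le L\sum_{i<j}\big(e\,(f^i)'(x)\,|y-z|\big)^\alpha\le L(2ec_1)^\alpha\Big(\frac{|y-z|}{2r}\Big)^\alpha .
\]
The first assertion follows by induction.

Let $\lambda=(f^j)'(y)$. There is a constant $\eta\in(0,1/2)$ such that, on $B(y,\eta r)$, the ratio $(f^j)'/\lambda$ lies between $(1+\vre/4)^{-1}$ and $1+\vre/4$. Suppose that \eqref{displacement} fails with $c_2=\vre\eta/8$. If $|\lambda-1|\le\vre/2$, then Lemma \ref{gap} gives $f^jy=y$. Otherwise $(f^j)'-1$ has constant sign on $B(y,\eta r)$ and modulus at least $(\vre/8)\max\{1,\lambda\}$, so $f^j$ has a fixed point there by the intermediate value theorem. Both conclusions contradict the irrationality of $\theta$.
\end{proof}

If a cylinder $C$ meets $M$, then every orbit in $K$ visits $C$ infinitely often in both time directions. Thus the first return map $R_C(x)=f^{\tau(x)}(x)$ is a bijection of $C$.

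Before treating the case $\alpha=s$, it helps to imagine that each $R_C$ were a single symmetry of bounded distortion. Lemma \ref{finite} would then leave only finitely many magnified return maps, and some of them would repeat. In fact the orbit of $\conv C$ passes over the large gaps of $K$, so $C$ must be cut into pieces. When $\alpha=s$, the sum in \eqref{radius} that controls the distortion on a piece also computes the $m$-measure of its orbit. This is what bounds the number of pieces.

\begin{lemma}\label{renorm}
If $\alpha=s$, then there are only finitely many maps $E_C\circ R_C\circ E_C^{-1}$, as $C$ ranges over the cylinders that meet $M$.
\end{lemma}

\begin{proof}
Fix $C$ and $x\in C$, and put $r=r_{\tau(x)}(x)$. By \eqref{displacement},
\begin{equation}\label{size}
c_2\,r\max\{1,(f^j)'(y)\}\le|C|
\end{equation}
whenever $y\in C\cap B(x,r/2)$, $1\le j\le\tau(x)$ and $f^jy\in C$. Put $B=B(x,c_3r)$ with $c_3=c_0c_2/10$. Taking $y=x$ and $j=\tau(x)$ in \eqref{size} shows that $B\subset\widehat C$, so $B\cap K\subset C$. If $f^j(B\cap K)$ meets $C$ for some $1\le j\le\tau(x)$, then \eqref{size} and the distortion bound give $|f^jB|<c_0|C|$, and hence $f^j(B\cap K)\subset C$. It follows that $\tau$ is constant on $B\cap K$.

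Choose a cylinder $A(x)\ni x$ with $\widehat{A(x)}\subset B$ and $|A(x)|\ge\delta c_3r$. For $j<\tau(x)$, the set $f^j(A(x))$ contains all points of $K$ within distance $c\,r\,(f^j)'(x)$ of $f^jx$. By Lemma \ref{standard}(iv), \eqref{radius} and the equality $\alpha=s$,
\begin{equation}\label{mass}
\sum_{j<\tau(x)}m\big(f^j(A(x))\big)\ge c\,r^s\sum_{j<\tau(x)}(f^j)'(x)^s\ge c_4>0.
\end{equation}
The maximal cylinders among the $A(x)$ form a partition of $C$. The sets $f^j(A)$, where $A$ belongs to this partition and $0\le j<\tau|_A$, are pairwise disjoint. So by \eqref{mass} the partition has at most $1/c_4$ members. Since every cylinder has at least two children, each member lies at most $1/c_4$ generations below $C$. It therefore has diameter at least $c|C|$.

For a member $A(x)$ we now have $r\ge c|C|$, so \eqref{size} gives $(f^{\tau(x)})'(x)=O(1)$. By the distortion bound, the derivative of the return map is $O(1)$ throughout $C$. The same argument applied to $f^{-1}$, whose return map is $R_C^{-1}$, bounds this derivative away from $0$.

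Finally, let $A$ be a member of the partition, with return time $\tau$. The cylinder $E_C(A)$ has diameter at least $c$, so it is one of finitely many sets. The map $E_C\circ f^\tau\circ E_C^{-1}$ is a symmetry on a neighborhood of fixed size of $\conv E_C(A)$. There it has bounded distortion, and its derivative is bounded away from $0$ and $\infty$. By Lemma \ref{finite}, only finitely many restrictions to $E_C(A)$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $k$ arcs with disjoint interiors have their endpoints in $K$ and lengths at least $\ell$. Their left endpoints are $\ell$-separated, so Lemma \ref{standard}(iv) gives
\begin{equation}\label{kth}
\ell=O(k^{-1/s}).
\end{equation}

(a) Suppose that $\alpha>s$. Let $G$ be a gap of $M$ and let $x$ be one of its endpoints. The arcs $f^jG$ are disjoint, so $S=\sum_{j\ge0}|f^jG|^\alpha$ is finite by \eqref{kth}. Hence $(f^j)'(x)\le e^{LS}|f^jG|/|G|$, and $r_q(x)$ is bounded away from $0$. By \eqref{displacement}, the forward orbit of $x$ does not accumulate at $x$. This contradicts $x\in M$. The statement about $C^2$ sets follows because $s<1$.

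(b) Take cylinders shrinking to a point of $M$. Their $\nu$-measures are positive and tend to $0$. By Lemma \ref{renorm} and the pigeonhole principle, two of them, $C$ and $C'$, have the same magnified return map and satisfy $\lambda=\nu(C')/\nu(C)<1$. The monotone homeomorphism $\varphi=E_{C'}^{-1}\circ E_C$ from $C$ to $C'$ conjugates $R_C$ to $R_{C'}$. Both return maps are uniquely ergodic, because $f$ is. Therefore $\nu(\varphi Y)=\lambda\nu(Y)$ for every Borel set $Y\subset C$.

Let $t\in\Z+\theta\Z$ with $0<t<\nu(C)$. Since $\pi(C)$ is an arc of length $\nu(C)$, there are points $y<z$ of $C$ in the same $f$-orbit with $\nu([y,z])=t$. The points $\varphi y$ and $\varphi z$ also lie in one orbit, and the interval between them has measure $\lambda t$. Thus $\lambda t\in\Z+\theta\Z$. Such numbers $t$ generate the dense group $\Z+\theta\Z$, so
\[
\lambda=a+b\theta\qquad\text{and}\qquad\lambda\theta=a'+b'\theta
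\]
for some integers $a,b,a',b'$. Since $0<\lambda<1$, we have $b\ne0$. Hence $\theta$ is quadratic.

(c) If $\alpha=s$, the inequality follows from (b), so suppose that $\alpha<s$. Let $q<q'$ be consecutive continued fraction denominators of $\theta$, and let $x\in M$. One of the two arcs with endpoints $x$ and $f^qx$, say $J$, has images $f^jJ$, $0\le j<q'$, with disjoint interiors. Writing $|\cdot|$ for arc length, we get from \eqref{kth} that
\begin{equation}\label{upper}
\sum_{j<q'}|f^jJ|^\alpha=O\big((q')^{1-\alpha/s}\big).
\end{equation}
Consider a block $S=\sum_{j<q}|f^{i+j}J|^\alpha$ of $q$ consecutive terms, and put $y=f^ix$. If $S\le1$, then $(f^j)'(y)\,|f^iJ|\le e^L|f^{i+j}J|$ for $j<q$. With \eqref{displacement} this gives
\[
|f^iJ|\ge c_2\,r_q(y)\ge c\,|f^iJ|\,S^{-1/\alpha}.
\]
So $S\ge c$ for every block. There are $\lfloor q'/q\rfloor$ disjoint blocks in \eqref{upper}, and therefore $q'=O(q^{s/\alpha})$. For $q\le n<q'$ we conclude that $\|n\theta\|\ge\|q\theta\|\ge1/(2q')\ge cn^{-s/\alpha}$.

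To prove countability, let $\mathcal N$ be the set of all maps from one of the $K_i$ into $K$ of the form $E_{h(\widehat C)}\circ h\circ E_C^{-1}$. Here $C$ is a cylinder and $h$ is a symmetry on $\widehat C$ with distortion at most $1$ and $|h(\widehat C)|<c_0$. This set is finite by Lemma \ref{finite}. Add to it the restrictions $f|_{K_i}$.

Each $g\in\mathcal N$ extends to a $C^{1+\alpha}$ symmetry near the corresponding interval $I_i$. If $n$ is large and $C$ is any stage-$n$ cylinder in the domain of $g$, this extension has distortion at most $1$ on $\widehat C$ and maps $\widehat C$ to an interval shorter than $c_0$. Hence there are $k\ge1$ and $\tilde g\in\mathcal N$, depending on $g$ and $C$, such that
\[
T^k\circ g=\tilde g\circ T^n\qquad\text{on }C,
\]
and such that the first $k$ symbols of the $T$-itinerary of $g(z)$ are the same for all $z\in C$. Record these symbols and $\tilde g$ for each pair $(g,C)$. Repeated use of this finite table determines the itinerary of $f(z)$ from that of $z$. The order of the itineraries on the circle is determined by the order of the $I_i$ and the signs of $T'$. So $\theta$ is determined by a finite amount of combinatorial data, for which there are countably many possibilities.
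\end{proof}

\section{Proof of Theorem \ref{examples}}

Both constructions prescribe the lengths of the gaps and then extend the maps across them, as in Denjoy's examples (see \cite[Chapter X]{H}).

\begin{lemma}\label{extend}
Let $K\subset\T$ be a Cantor set of Lebesgue measure zero. Let $I$ and $I'$ be closed arcs with endpoints in $K$, or let both be $\T$. Let $g\colon K\cap I\to K\cap I'$ be an order-preserving homeomorphism, and let $u$ be a positive continuous function on $K\cap I$. Suppose that
\[
\frac{|gG|}{|G|}-u(z)\longrightarrow0\qquad\text{as }|G|\to0,
\]
where $G\subset I$ is a gap, $z$ is an endpoint of $G$, and $gG$ is the corresponding gap in $I'$. Then $g$ extends to a $C^1$ diffeomorphism $I\to I'$ with derivative $u$ on $K\cap I$.

If $u$ is locally constant and the difference above is $O(|G|^\alpha)$, the extension can be taken $C^{1+\alpha}$. If $u$ and all the ratios $|gG|/|G|$ exceed $1$, it can also be taken to satisfy $g'>1$.
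\end{lemma}

\begin{proof}
We define $g'$ first. On a small gap $G$, take the linear interpolation of $u$ and add the multiple of a fixed smooth bump function, rescaled to $G$, that makes the integral equal to $|gG|$. The multiple tends to $0$ with $|G|$. On each of the finitely many other gaps, take a smooth positive function with the correct boundary values and integral, greater than $1$ if this is required. The resulting function is continuous. In the second case the multiple is $O(|G|^\alpha)$, so the function is $\alpha$-H\"older. Since $K$ is null, a primitive of it extends $g$.
\end{proof}

Let $F\subset\R$ be a number field of degree $d\ge2$. For $x\in F$, write $x_1,\dots,x_{d-1}$ for its images under the other embeddings of $F$ in $\mathbb C$. Let $\beta>1$ be a unit of $F$ with $|\beta_i|<1$ for all $i$, and define $p_i$ by $|\beta_i|^{p_i}=1/\beta$. Then $\sum1/p_i=1$, so each $p_i\ge1$. Put $p=\max p_i$. Let $\A$ be a fractional ideal of $F$ that contains $1$. Call a piecewise linear map \emph{admissible} if its break points lie in $\A$ and its pieces have the form $x\mapsto\beta^kx+a$ with $k\in\Z$ and $a\in\A$.

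\begin{lemma}\label{pisot}
Let $0<s<1$. One can replace the points of $\A/\Z\subset\T$ by gaps so as to obtain a $C^{1+s/p}$ dynamically defined Cantor set $K$ of dimension $s$. Moreover, the map of $K$ induced by any admissible circle homeomorphism extends to a $C^{1+s/p}$ diffeomorphism.
\end{lemma}

\begin{proof}
Put $\rho(x)=\sum_i|x_i|^{p_i}$. Then $\rho(\beta x)=\rho(x)/\beta$, and for fixed $a$,
\begin{equation}\label{height}
|\rho(x+a)-\rho(x)|=O\big((1+\rho(x))^{1-1/p}\big).
\end{equation}
Multiplication by $\beta^n$ maps $\{x\in\A\cap[0,1):\rho(x)\le\beta^n\}$ into $\{x\in\A\cap[0,\beta^n):\rho(x)\le1\}$. The latter set has $O(\beta^n)$ elements, because $\A$ is a lattice in $F\otimes\R$. We can therefore choose $\kappa$ so that the numbers
\[
\ell(x)=\kappa\,(1+\rho(x))^{-1/s},\qquad x\in\A\cap[0,1),
\]
have sum $1$. Arrange gaps of these lengths on the circle in the order of the points $x$, with the gap of $0$ containing $0$. Their complement $K$ is a Cantor set of measure zero. For $g(x)=\beta^kx+a$ with $x,g(x)\in\A\cap[0,1)$, it follows from \eqref{height} that
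\begin{equation}\label{ratio}
\ell(gx)/\ell(x)=\beta^{k/s}+O\big(\ell(x)^{s/p}\big).
\end{equation}
Lemma \ref{extend} now gives the assertion about admissible homeomorphisms.

Let $T_0(x)=\beta x\bmod1$ and $Q=\{x\in\A\cap[0,1):\max_i|x_i|\le R\}$. For large $R$, the finite set $Q$ satisfies $T_0Q\subset Q$ and contains $0$, the fractional part of $\beta$, and the discontinuities of $T_0$. So $Q$ cuts out a Markov partition for $T_0$, and the transition matrix is irreducible because $T_0$ is transitive. Let $I_1,\dots,I_N$ be the closed arcs between the gaps of the points of $Q$. If $R$ is large enough, \eqref{ratio} shows that $T_0$ lengthens every gap inside these arcs. By Lemma \ref{extend}, it induces a $C^{1+s/p}$ map $T$ on them with $T'>1$, and we extend $T$ affinely to a neighborhood. Every gap is eventually mapped onto the gap of a point of $Q$, so $T$ defines $K$.

Since $T'=\beta^{1/s}$ on $K$, a stage-$n$ cylinder has diameter comparable to $\beta^{-n/s}$. It corresponds to an interval of the original circle of length comparable to $\beta^{-n}$. Hence $K$ has dimension $s$.
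\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(a) and Corollary \ref{PL}]
Take $F=\Q(\theta)$ and let $\A$ contain $1$ and $\theta$. If $d=2$, any unit $\beta>1$ has $p=1$. In general, by Dirichlet's unit theorem, there are arbitrarily large units $\beta$ with $\log|\beta_i|=-(\log\beta)/(d-1)+O(1)$ for all $i$. So $p$ can be made arbitrarily close to $d-1$, and we may assume that $\alpha\le s/p$. The rotation by $\theta$ is admissible. The induced map of $K$ is minimal, because every open arc that meets $K$ contains the preimage of an open arc of the original circle. This proves part (a).

For the corollary, choose $\A$ so that $g$ is admissible. Here $p=1$, so Lemma \ref{pisot} gives a diffeomorphism with the same rotation number as $g$ that preserves a $C^{1+s}$ dynamically defined set of dimension $s$. Now apply Theorem \ref{main}(b).
\end{proof}

\begin{exa}
Let $\beta=(1+\sqrt5)/2$ and $\A=\Z[\beta]$. The maps $x/\beta$ and $1/\beta+x/\beta^2$ send $[0,1]$ onto $[0,1/\beta]$ and $[1/\beta,1]$. They replace the conjugate $x_1$ by $-\beta x_1$ and by $\beta^2x_1-\beta$. Every $x\in\A\cap(0,1)$ has $|x_1|>1$, so both maps increase $|x_1|$ and hence shorten every gap. By Lemma \ref{extend}, applied to their inverses, the Denjoy set $K$ is the limit set of an IFS of two $C^{1+s}$ contractions. Thus closeness to an affine set cannot simply be omitted from the theorem of \cite{BIP}.
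\end{exa}

We turn to part (b). Give $\Sigma=\{0,1\}^\N$ the circular order that comes from the lexicographic order. A finite word $w$, whose length we denote by $|w|$, labels the gap between $w01^\infty$ and $w10^\infty$. We count the gap between $1^\infty$ and $0^\infty$ as one more word of length $0$. Let $X$ be the compact space formed by $\Sigma$ and the words, the latter being isolated points. An order-preserving homeomorphism of $\Sigma$ permutes the gaps, and so extends to a homeomorphism of $X$. A map is \emph{standard} at a point of $\Sigma$ if, near that point, it replaces one fixed prefix by another.

\begin{lemma}\label{model}
For every irrational $\theta\in(0,1)$ there is an order-preserving homeomorphism $f$ of $\Sigma$ that becomes conjugate to the rotation by $\theta$ when the two ends of each gap are identified, and a point $x\in\Sigma$, such that
\begin{enumerate}[\upshape(i)]
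\item $f$ is standard at every point other than $x$;
\item $|fw|-|w|$ is bounded as $w$ ranges over the words;
\item $x$ is not eventually periodic, and no tail of $x$ is a tail of $fx$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: property (i).} We build finer and finer tilings of $\T$ by arcs of two types, $A$ and $B$, where arcs of the same type and stage have equal length. At stage $k$ there is an arc $P_k$ tiled as $AB$ and an arc $P_k'$ tiled as $BA$. The rotation maps $P_k$ onto $P_k'$, and maps each tile outside $P_k$ onto a tile of the same type. At stage $0$ we take $A=[0,\theta]$, $B=[\theta,1]$, $P_0=[0,1]$ and $P_0'=[\theta,1+\theta]$.

Let $Y_k$ be the longer type at stage $k$, and choose a sign $e_k$. Cut each tile of type $Y_k$ into a tile of the shorter type and a remainder, which keeps the name $Y_k$. Do this in the order $AB$ if $e_k=+1$, and in the order $BA$ if $e_k=-1$. The arcs $P_k$ and $P_k'$ are then tiled as follows.
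\[
\begin{array}{c|cccc}
(Y_k,e_k)&(A,+1)&(A,-1)&(B,+1)&(B,-1)\\ \hline
P_k&AB\underline B&\underline BAB&\underline AAB&AB\underline A\\
P_k'&BA\underline B&\underline BBA&\underline ABA&BA\underline A
\end{array}
\]
Removing the underlined tiles gives $P_{k+1}$ and $P_{k+1}'$. If $e_k=+1$, then $P_{k+1}$ is the stage-$k$ tile of type $Y_k$ in $P_k$. If $e_k=-1$, each tile of $P_{k+1}$ lies in the stage-$k$ tile of the same type in $P_k$. The same statements hold for $P'_k$ with the signs exchanged.

The sequence $(Y_k)$ is given by the Euclidean algorithm and depends only on $\theta$. Both letters occur infinitely often, and the lengths of the tiles tend to $0$. We take $e_{2j}=\sigma_j$ and $e_{2j+1}=-\sigma_j$, with signs $\sigma_j$ to be chosen below. For all but countably many choices, tiles are removed infinitely often from each side of $P_k$; we use only such choices. Then the arcs $P_k$ shrink to a point $x$ interior to all of them, and the $P_k'$ shrink to $y=x+\theta$. No three consecutive signs $e_k$ agree, so for $k\ge3$,
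\begin{equation}\label{inside}
\text{each of $P_k$ and $P_k'$ lies in a single tile of stage $k-3$.}
\end{equation}
In particular $x$ and $y$ are not endpoints of tiles, and the set of endpoints is invariant under the rotation.

Double each endpoint. The tiles form a full binary tree under inclusion, and this identifies the resulting space with $\Sigma$. Let $f$ be the map induced by the rotation. Tiles of the same type and stage are subdivided in the same way, so (i) holds.

\emph{Step 2: property (ii).} Let $n_k$ and $n_k'$ be the depths in the tree of the stage-$k$ tiles that contain $x$ and $y$. Given a word $w$ other than the gap at $0$, let $k=k(w)$ be the last stage at which it is interior to $P_k$. Then $w$ is either interior to the tile removed at that step or an endpoint of it. In both cases \eqref{inside} gives $|fw|-|w|=n_k'-n_k+O(1)$. So it suffices to keep $n_k'-n_k$ bounded.

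The stage-$k$ tile of $x$ has type $Y_{l}$, where $l\ge k$ is the first index with $e_{l}=+1$. We have $n_{k+1}=n_k+1$ if this type is $Y_k$, and $n_{k+1}=n_k$ otherwise. The same holds for $y$ with the sign $-1$. Hence, for given $\theta$ and $j$, the change in $n'_k-n_k$ over steps $2j$ and $2j+1$ is an odd function of $(\sigma_j,\sigma_{j+1})\in\{\pm1\}^2$. Such a function is linear. Summing, we obtain
\[
n_{2J}'-n_{2J}=\sum_{j<J}\gamma_j\sigma_j+O(1),
\]
where the $\gamma_j$ take finitely many values and do not depend on the signs. For each value, group the indices at which it is taken into consecutive pairs, and give opposite signs to the two members of each pair. This keeps the sums bounded. It can be done in uncountably many ways, so one of them is allowed in Step 1.

\emph{Step 3: property (iii).} If $Y_k\neq Y_{k+1}$, the rule in Step 2 shows that $x$ and $y$ lie in tiles of different types at stage $k$ or at stage $k+1$. So there are infinitely many such stages. We choose $k_1<k_2<\cdots$ among them inductively, with $k_{i+1}\ge k_i+3$.

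Let $u_i$ be the address of the stage-$k_i$ tile of $x$. Since $x$ is not eventually constant, it begins with $u_iv_i01$ for some word $v_i$. Let $H_i$ be the order-preserving homeomorphism that makes the prefix replacements
\[
uv_i00\mapsto uv_i0,\qquad uv_i01\mapsto uv_i10,\qquad uv_i1\mapsto uv_i11
\]
in every stage-$k_i$ tile $u$ of the same type as $u_i$, and is the identity elsewhere. It preserves all stage-$k_i$ tiles, fixes $y$, and changes the length of a word by at most $1$. Take $k_{i+1}$ so large that the stage-$k_{i+1}$ tile of $x$ lies in $u_iv_i01$. Require also that every composition $H_1^{t_1}\cdots H_i^{t_i}$, with $t_j\in\{0,1\}$, act on each stage-$k_{i+1}$ tile by a single prefix replacement, the new prefix having length at least $i$.

For each $t\in\{0,1\}^\N$ these compositions converge to an order-preserving homeomorphism $H$. We have $Hy=y$, while $Hx$ is obtained from $x$ by changing the $i$th marked block $01$ to $10$ whenever $t_i=1$. There are uncountably many points $Hx$, so we can choose $t$ such that $HfH^{-1}$ and $Hx$ satisfy (iii).

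Outside $P_{k_i}$, the maps $H_j$ with $j\ge i$ commute with $f$, and the finitely many earlier ones are standard everywhere. So (i) is preserved. To check (ii), let $w$ be a word and put $k=k(w)$. The factors $H_i$ with $k_i>k$ change the lengths of $w$ and $fw$ by the same amount. By \eqref{inside}, the factors with $k_{i+1}\le k-3$ change neither length. At most two factors remain, so $|Hfw|-|Hw|$ differs from $|fw|-|w|$ by at most $4$.
\end{proof}

With gap lengths $4^{-|w|}$, this map $f$ would only be bi-Lipschitz. We correct the lengths near $x$, and let the correction fade out slowly along the orbits of $f$ and of the shift.

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Take $f$ and $x$ from Lemma \ref{model}, and let $T$ be the shift, which deletes the first digit. The function $\Delta(w)=|fw|-|w|$ extends to a locally constant function on $X\setminus\{x\}$. Fix an integer $\Lambda\ge1$ with $|\Delta|\le\Lambda$, and put $l_i=10\cdot2^i\Lambda$ for $i\ge1$.

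Let $D\subset X$ consist of all words and sequences that begin with a given prefix of $x$. A \emph{$D$-move} deletes the first digit, or prepends a digit, or applies $f$ to a point outside $D$, or applies $f^{-1}$ to a point outside $fD$. We claim that, given $i$, the following holds for all small enough $D$:
\begin{equation}\label{free}
\begin{gathered}
\text{no sequence of at most $2l_i+1$ $D$-moves leads}\\
\text{from a point of $D$ to a different point of $D\cup fD$.}
\end{gathered}
\end{equation}
If not, one fixed sequence of operations gives a counterexample for arbitrarily small $D$, with starting points $z_D\to x$. Apply these operations to $x$. Let $g$ be the composition of the longest initial segment that applies neither $f$ at $x$ nor $f^{-1}$ at $fx$. Then $g$ is standard at $x$, and $gx\in\{x,fx\}$. By Lemma \ref{model}(iii), $g$ is the identity near $x$. For small $D$, the sequence therefore returns to $z_D$ after this segment. It then either ends or applies $f$ to $z_D\in D$. Both are excluded, which proves the claim.

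Choose such sets $D_1\supset D_2\supset\cdots$, with $D_i$ satisfying \eqref{free} for the index $i$. We may assume that $D_1\cap fD_1=\varnothing$ and that the prefix defining $D_i$ is longer than $i+\Lambda l_i$. Let $\Delta_i$ equal $\Delta$ on $D_i\setminus D_{i+1}$ and $0$ elsewhere, and let $\Delta_0$ equal $\Delta$ off $D_1$ and $0$ on $D_1$. These functions are locally constant on $X$.

Suppose that $z\in X$ can reach a point $z'\in D_i$ in $n\le l_i$ $D_i$-moves, with $n$ minimal. By \eqref{free}, $z'$ is unique, and we put
\[
b_i(z)=(1-n/l_i)\,\Delta_i(z').
\]
For all other $z$ we put $b_i(z)=0$. The moves are continuous and have open and closed domains, so $b_i$ is locally constant. By \eqref{free}, it changes by at most $\Lambda/l_i$ under a $D_i$-move, equals $\Delta_i$ on $D_i$, and vanishes on $fD_i$. Hence
\begin{equation}\label{small}
|b_i\circ T-b_i|\le\frac{2^{-i}}{10}\qquad\text{and}\qquad|\Delta_i+b_i\circ f-b_i|\le\frac{2^{-i}}{10}.
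\end{equation}
A move changes the length of a word by at most $\Lambda$, so $b_i(w)=0$ when $|w|\le i$. Thus $b(w)=\sum_{i\ge1}b_i(w)$ is a finite sum for every word, and $|b(w)|\le|w|/10$ by \eqref{small}.

We can now choose $\kappa$ so that the numbers $\ell(w)=\kappa\,4^{-|w|-b(w)}$ have sum $1$. Embed $\Sigma$ in the circle as a Cantor set $K$ of measure zero with these gap lengths. Then
\[
\log_4\frac{\ell(Tw)}{\ell(w)}=1-\sum_{i\ge1}(b_i\circ T-b_i)(w)
\]
and
\[
\log_4\frac{\ell(fw)}{\ell(w)}=-\Delta_0(w)-\sum_{i\ge1}(\Delta_i+b_i\circ f-b_i)(w).
\]
By \eqref{small}, both series converge uniformly, so both ratios extend continuously to $\Sigma$. The first ratio is at least $4^{9/10}$. By Lemma \ref{extend}, the two branches of $T$ extend to $C^1$ maps with derivative greater than $1$, and $f$ extends to a $C^1$ diffeomorphism of $\T$. The set $K$ is the limit set of the two inverse branches of $T$. By Lemma \ref{model}, $f$ has rotation number $\theta$ and acts minimally on $K$.
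\end{proof}

\section{Further Questions}

We have found exactly which rotation numbers occur when $\alpha\ge s$ and when $T$ is only $C^1$, but not when $0<\alpha<s$. The bound in Theorem \ref{main}(c) has the form of Liouville's inequality for a number of degree $1+s/\alpha$, and Theorem \ref{examples}(a) realizes all irrational algebraic numbers of smaller degree.

\begin{question}
In Theorem \ref{main}, must $\theta$ be algebraic of degree at most $1+s/\alpha$?
\end{question}

Uniform expansion was used both to magnify at every point and to find gaps at every scale. Neither is available near a parabolic point.

\begin{question}
Can an exceptional minimal set of a finitely generated group of $C^2$ circle diffeomorphisms be a Denjoy set?
\end{question}

\end{document}
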